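\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{The Quantum Anomaly of a Two-Dimensional Bose Gas Beyond Leading Order:\\
Frequency Shift at Any Amplitude and a Parametric Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the anomalous shift of the monopole frequency of a harmonically trapped two-dimensional Bose gas through third order in the coupling $\epsilon$ and at any amplitude, within zero-temperature hydrodynamics. No scaling ansatz is made. We prove that the cloud size follows a one-variable equation, which gives the frequency averaged over $M\lesssim1/\epsilon$ periods with an error $O(M\epsilon^4)$. At small amplitude the relative shift is $\epsilon/4+25\epsilon^2/96-1.249\,\epsilon^3$; this extends the result of Olshanii, Perrin, and Lorent and corrects its second-order term. We also find that the anomaly makes the oscillation parametrically unstable at first order in $\epsilon$. For the power-law equation of state that represents the anomaly at this order, we obtain the complete stability chart. The instability sets in at the aspect ratio $(\sqrt{3/2}-1)^{1/2}\simeq0.474$.
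\end{abstract}

\maketitle

{\it Introduction}.--
Ultracold gases give access to an effect first met in particle physics, the loss of a classical symmetry upon quantization. A classical contact interaction in two dimensions contains no length. Pitaevskii and Rosch \cite{PR} showed that a gas in an isotropic trap of frequency $\omega$ then breathes at exactly $2\omega$, whatever the amplitude. Quantum scattering introduces a length $a_{2D}$ and changes the frequency to $\Omega=2\omega(1+\delta)$.

Olshanii, Perrin, and Lorent (OPL) \cite{OPL} identified this shift as a quantum anomaly. With a scaling ansatz \cite{CDKSS} they obtained, for a Bose gas at small amplitude,
\begin{equation}
\delta_{\rm OPL}=\frac{\epsilon}{4(1-\epsilon)^2}
=\frac{\epsilon}{4}+\frac{\epsilon^2}{2}+\dots,
\label{OPL}
\end{equation}
where $\epsilon$ is the running coupling at the trap center (their $\chi$). They computed the amplitude dependence numerically.

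The small-amplitude frequency has also been evaluated numerically from beyond-mean-field equations of state \cite{Astra}, and the effect of the third dimension is known \cite{Hu,Merloti}. For fermions the shift has been related to Tan's contact \cite{Fermi} and observed \cite{Exp}. Finite-amplitude breathing has been analyzed for untrapped attractive bosons \cite{Petrov}. For the trapped repulsive gas we know of no controlled analytic expression beyond first order in $\epsilon$, and of no stability analysis. Both are relevant, because the measurement proposed by OPL follows a large oscillation for about $1/\epsilon$ periods.

We therefore ask {\it how sharply the anomalous frequency is defined, what its value is, and whether the oscillation is stable}. As in Ref.~\cite{OPL}, the framework is zero-temperature hydrodynamics with the quantum equation of state.

{\it Equation of state}.--
We set $\hbar$, the atomic mass, and $\omega$ to one. The pressure at chemical potential $\mu$ is
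\begin{equation}
P=\frac{\mu^2p}{8\pi},\qquad
p=\frac1\chi+\frac12+B\chi+O(\chi^2),
\label{eos}
\end{equation}
where $1/\chi(\mu)=\ln[4/(e^{2\gamma+1}\mu a_{2D}^2)]$ and $\gamma$ is Euler's constant. The first two terms are due to Popov \cite{Popov}. The third was computed by Mora and Castin \cite{MC}, with $B\simeq8\times1.0005/\pi\simeq2.548$. Note that $\mu\partial_\mu\chi=\chi^2$. We take Eq.~(\ref{eos}) as the definition of the gas and assume that it can be differentiated: $(\mu\partial_\mu)^j$ of the remainder is $O(\chi^{2+j})$ for $j\le3$.

Let $\mu_0$ be the central chemical potential in equilibrium and $\epsilon=\chi(\mu_0)\ll1$. We call the gas {\it dilute} where $\chi\le2\epsilon$, that is, where $\mu\le\mu_0e^{1/(2\epsilon)}$. The letter $C$ denotes constants independent of $\epsilon$, of the atom number $N$, and of time.

The density is $n=dP/d\mu$ and the energy density is $e(n)=n\mu-P$. The anomaly resides in $A(n)=P-e$, which vanishes in Gross-Pitaevskii theory. Its derivatives are
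\begin{equation}
A'=\kappa\mu,\qquad A''=\beta e'',
\label{A}
\end{equation}
with $\kappa=d\ln\mu/d\ln n-1$ and $\beta=ne'''/e''$. By Eq.~(\ref{eos}), both $\kappa$ and $\beta$ equal $\chi+O(\chi^2)$. Since $\chi-\epsilon=\epsilon\chi\ln(\mu/\mu_0)$, a dilute gas obeys
\begin{equation}
\begin{gathered}
0<\beta\le3\epsilon,\qquad n\mu\le3P,\\
|\kappa-\epsilon|\le C\epsilon^2\big(1+|\ln(\mu/\mu_0)|\big).
\end{gathered}
\label{bounds}
\end{equation}

{\it Hydrodynamic equations}.--
The density and the velocity evolve according to
\begin{equation}
\begin{gathered}
\partial_tn+\nabla\cdot(n{\bm v})=0,\\
\partial_t{\bm v}+({\bm v}\cdot\nabla){\bm v}=-\nabla[\mu(n)+r^2/2].
\end{gathered}
\label{hd}
\end{equation}
The center of mass decouples, and we measure ${\bm r}$ and ${\bm v}$ relative to it. Let $I=\int r^2n$, let $I_0$ be its equilibrium value, and put $y=I/I_0$. We write the total energy as $I_0E=\int(nv^2/2+e+nr^2/2)$. The moments of Eqs.~(\ref{hd}) are $\dot I=2\int n\,{\bm r}\cdot{\bm v}$ and $\ddot I/2=\int(nv^2+2P)-I$. The latter is
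\begin{equation}
\frac{\ddot y}{4}+y=E+\frac1{I_0}\int A(n).
\label{virial}
\end{equation}
By a {\it flow} we mean a finite-energy solution, possibly weak, that stays dilute, conserves $N$, obeys these moment identities, and has nonincreasing $E$. It need not be symmetric or irrotational, and it may contain shocks.

{\it A one-variable equation for the cloud size}.--
For each $y$, let $\bar n$ be the Thomas-Fermi profile with $N$ atoms and moment of inertia $yI_0$,
\[
\mu(\bar n)=(\bar\mu-\bar\omega^2r^2/2)_+ .
\]
It is the equilibrium in a trap of some frequency $\bar\omega(y)$. Define
\[
h(y)=\frac{2y}{I_0}\int e(\bar n),\qquad u=\bar\omega^2y^2,\qquad\ell=-\ln y .
\]
Along this family $d\int e(\bar n)=-\bar\omega^2dI/2$, and hydrostatic balance gives $2\int P=\bar\omega^2I$. Hence
\begin{equation}
u=h-yh',\quad h''=\frac1{y^2}\frac{du}{d\ell},\quad
\frac1{I_0}\int A(\bar n)=-\frac{h'}2 .
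\label{hu}
\end{equation}

To compute $u$, use $N=2\pi P(\bar\mu)/\bar\omega^2$ and $I=(4\pi/\bar\omega^4)\int_0^{\bar\mu}P\,d\mu$. Equation (\ref{eos}) gives $\int_0^{\bar\mu}P\,d\mu=\bar\mu^3\tilde p/24\pi$ with $\tilde p=1/\chi+5/6+B\chi+O(\chi^2)$. At fixed $N$ we therefore have $y\propto\tilde p/(\bar\mu p^2)$ and $u\propto\tilde p^2/p^3$. Up to constants, with $\chi=\chi(\bar\mu)$,
\begin{align*}
\ln u&=\ln\chi+\chi/6-(B+23/72)\chi^2+O(\chi^3),\\
\ell&=\ln\bar\mu-\ln\chi+\chi/6+O(\chi^2).
\end{align*}
We differentiate both with respect to $\ln\bar\mu$ and divide. At $\ell=0$, the slope $\hat\alpha=d\ln u/d\ell$ equals
\begin{equation}
\alpha=\epsilon+\frac76\epsilon^2+\Big(\frac{13}{36}-2B\Big)\epsilon^3+O(\epsilon^4).
\label{alpha}
\end{equation}
At other $\ell$ it is given by the same series in $\chi(\bar\mu)$. To the accuracy retained it thus obeys $d\hat\alpha/d\ell=\hat\alpha^2+\hat\alpha^3$, so that for bounded $\ell$
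\begin{equation}
u=1+\alpha\ell+(\alpha^2+\alpha^3/2)\ell^2+\alpha^3\ell^3+O(\epsilon^4).
\label{u}
\end{equation}
The remainder in $du/d\ell$ is also $O(\epsilon^4)$.

For an arbitrary flow, define
\begin{align}
D&=Ey-\dot y^2/8-y^2/2-h(y)/2,\label{D}\\
{\cal R}&=\frac1{I_0}\int[A(n)-A(\bar n)],\nonumber
\end{align}
where $\bar n$ corresponds to the instantaneous $y$. We shall see that $D$ measures the energy stored outside the breathing motion. Equation (\ref{virial}) becomes
\begin{equation}
\ddot y/4+y+h'(y)/2=E+{\cal R}.
\label{exact}
\end{equation}
Dropping $D$ and ${\cal R}$ leaves a closed equation for a function $Y(t)$ with a constant energy $E_Y$:
\begin{equation}
\begin{gathered}
\ddot Y/4+Y+h'(Y)/2=E_Y,\\
\dot Y^2=4[2E_YY-Y^2-h(Y)].
\end{gathered}
\label{red}
\end{equation}
For $\lambda=\sqrt Y$ it reads $\ddot\lambda+\lambda=u/\lambda^3$. This is the form used by OPL, but their $u$ is built from the central density alone.

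The solutions are periodic, with turning points $y_\pm$. We describe the amplitude by the aspect ratio $q$ of Ref.~\cite{OPL} and abbreviate
\begin{gather*}
q=\frac{\lambda_{\max}-\lambda_{\min}}{\lambda_{\max}+\lambda_{\min}},\\
s=\ln\frac{1+q}{1-q},\qquad L=-\ln(1-q^2).
\end{gather*}

{\it Accuracy of the one-variable equation}.--
The following bound takes the place of the scaling ansatz.

{\bf Theorem 1.} {\it Fix $q_0<1$ and let $\epsilon$ be small enough. Given a flow, let $Y$ solve Eqs.~(\ref{red}) with $Y(0)=y(0)$ and $\dot Y(0)=\dot y(0)$. Suppose that its aspect ratio satisfies $0<q\le q_0$ and that $D(0)=q^2d^2$ with $0\le d\le1$. Then, as long as the flow exists,
\begin{equation}
|y-Y|+|\dot y-\dot Y|\le Cq\,(d+\epsilon^2t)^2e^{C\epsilon t},
\label{thm1}
\end{equation}
where $C$ depends only on $q_0$ and the equation of state.}

The proof adapts the relative-energy method \cite{Dafermos} and has three steps.

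(i) {\it $D$ is nonnegative.} For any function $f$, write $f(n|\bar n)=f(n)-f(\bar n)-f'(\bar n)(n-\bar n)$. The densities $n$ and $\bar n$ have the same $N$ and $I$, so
\[
X\equiv\int\mu(\bar n)(n-\bar n)=\int(\bar\omega^2r^2/2-\bar\mu)_+\,n\ge0 .
\]
Definition (\ref{D}) can then be rewritten as
\begin{equation}
\frac{I_0D}{y}=\Big[\int\frac{nv^2}2-\frac{\dot I^2}{8I}\Big]+\int e(n|\bar n)+X .
\label{split}
\end{equation}
The bracket is nonnegative by the Cauchy-Schwarz inequality, and the second term by convexity.

It follows that $\dot y^2/8y+W(y)\le E(0)$, where $W=y/2+h/2y$. By Eq.~(\ref{hu}), $W'=(1-u/y^2)/2$ with $u=1+O(\epsilon)$, and $E(0)-W(1)\le Cq^2$. Thus $y$ stays in a fixed compact subset of $(0,\infty)$, and $|\dot y|\le Cq$.

(ii) {\it $D$ controls ${\cal R}$.} Using Eq.~(\ref{A}), we split
\[
I_0{\cal R}=\int A(n|\bar n)+\epsilon X+\int(\kappa-\epsilon)\mu\,(n-\bar n),
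\]
with $\kappa$ and $\mu$ evaluated at $\bar n$. Since $0<A''\le3\epsilon e''$, Eq.~(\ref{split}) bounds the first two terms by $C\epsilon I_0D$. For the last term, note that $e''$ is increasing and that $dP/dn=ne''$. Taylor's formula then gives
\begin{align*}
e(n|\bar n)&\ge(n-\bar n)^2\int_0^1(1-\theta)\,e''\big((1-\theta)\bar n\big)\,d\theta\\
&=(n-\bar n)^2P(\bar n)/\bar n^2 .
\end{align*}
By the Cauchy-Schwarz inequality and Eq.~(\ref{bounds}), the square of the last term is at most
\[
C\epsilon^4I_0D\;\frac{2\pi}{\bar\omega^2}\int_0^{\bar\mu}P\Big(1+\Big|\ln\frac\mu{\mu_0}\Big|\Big)^2d\mu
\le C\epsilon^4I_0^2D .
\]
Altogether,
\begin{equation}
|{\cal R}|\le C(\epsilon D+\epsilon^2\sqrt D).
\label{key}
\end{equation}
The factor $\epsilon^2$ arises because $A$ is proportional to $e$ at first order, and $\bar n$ minimizes $\int e$ at fixed $N$ and $I$.

(iii) {\it $D$ grows slowly.} Let $\Delta(t)=E(0)-E(t)$ be the dissipated energy and put $G=D+\int_0^ty\,d\Delta$. Equations (\ref{D}) and (\ref{exact}) give $\dot G=-\dot y{\cal R}$. Hence $|\dot G|\le Cq(\epsilon G+\epsilon^2\sqrt G)$, and Gronwall's inequality yields
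\[
\sqrt G\le Cq(d+\epsilon^2t)e^{C\epsilon t}.
\]
Together with Eq.~(\ref{key}), this bounds $D$, $\Delta$, and $\int_0^t|{\cal R}|\,dt'$ by the right-hand side of Eq.~(\ref{thm1}). The difference $\xi=y-Y$ has zero initial data and obeys
\[
\ddot\xi+4\xi=-2[h'(y)-h'(Y)]+4{\cal R}+4\frac{D(0)}{y(0)}-4\Delta .
\]
We solve this with the oscillator Green's function. The last two terms are monotone in time, so integration by parts bounds their contribution to $|\xi|+|\dot\xi|$ by $C[D(0)+\Delta(t)]$. The first term is at most $C\epsilon|\xi|$, by Eq.~(\ref{hu}). A second use of Gronwall's inequality gives Eq.~(\ref{thm1}) and completes the proof.

A sudden change of the trap frequency, applied to a cloud in equilibrium, gives $d=0$. At its turning points $Y$ has $|\ddot Y|\ge q/C$. For $M\lesssim1/\epsilon$, the $M$th maximum of $y$ therefore occurs within $O(M^2\epsilon^4)$ of that of $Y$, and the mean frequency is in error by $O(M\epsilon^4)$. {\it Equations (\ref{red}) give the frequency correctly through third order for $M\ll1/\epsilon$, and through second order over the whole beat time $M\sim1/\epsilon$.}

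{\it Anomalous frequency shift at any amplitude}.--
A term linear in $y$ can be removed from $h$ by shifting the energy. With this freedom, Eqs.~(\ref{hu}) and (\ref{u}) give, through third order,
\begin{equation}
\begin{gathered}
h=1-a+a\ell+\big(a^2+\tfrac32a^3\big)\ell^2+a^3\ell^3,\\
a=\alpha-2\alpha^2+5\alpha^3 .
\end{gathered}
\label{h}
\end{equation}
Writing $E$ for the shifted $E_Y$, the period is
\[
T=\frac\pi{1+\delta}=\int_{y_-}^{y_+}\frac{dy}{\sqrt{2Ey-y^2-h}} .
\]
The radicand equals $(y_+-y)(y-y_-)(1+h[y_-,y,y_+])$, where the square bracket denotes the second divided difference. With $2y_\theta=y_++y_-+(y_+-y_-)\cos\theta$ we obtain
\begin{equation}
\frac1{1+\delta}=\frac1\pi\int_0^\pi\frac{d\theta}{\sqrt{1+h[y_-,y_\theta,y_+]}} .
\label{quad}
\end{equation}
The turning points are fixed by $y_+/y_-=e^{2s}$ and $\int_{y_-}^{y_+}(1-u/y^2)\,dy=0$. The divided difference is an average of $h''/2$. The truncation (\ref{h}) therefore costs only $O(\epsilon^4)$, uniformly in $q\le q_0$, and $h''>0$ implies $\delta>0$. {\it Equations (\ref{alpha}), (\ref{h}), and (\ref{quad}) give the anomalous shift through third order at every amplitude.}

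For $q\to0$ they reduce to $1+\delta=\sqrt{1+\alpha/2}$, that is,
\begin{equation}
\delta(0)=\frac\epsilon4+\frac{25}{96}\epsilon^2+\Big(\frac{29}{1152}-\frac B2\Big)\epsilon^3+O(\epsilon^4).
\label{zero}
\end{equation}
The last coefficient is $-1.249$. In this limit our frequency coincides with the sum-rule expression $\Omega^2=-2I/(dI/d\bar\omega^2)$ \cite{MS}, which in general is only an upper bound. Equation (\ref{OPL}) agrees with Eq.~(\ref{zero}) at first order only. It equals the central value of $\beta/4$, whereas the true shift involves an average over the cloud.

Through second order the integral can be done in closed form. Write $h=c^2+w$ with $c^2=1-a$. Expressing $T$ as a contour integral around $[y_-,y_+]$ allows us to expand in $w$:
\begin{equation}
\frac T\pi=1+\partial_{c^2}\langle w\rangle+\frac12\partial_{c^2}^2\langle w^2\rangle+O(\epsilon^3).
\label{exp}
\end{equation}
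The average is over $\theta$ on the unperturbed orbit $y=\frac12(E+c)|1+\sqrt z\,e^{i\theta}|^2$, with $z=(E-c)/(E+c)$. The Fourier series of the logarithm gives
\[
\langle\ell\rangle=-\ln\frac{E+c}2,\qquad
\langle\ell^2\rangle=\langle\ell\rangle^2+2\,{\rm Li}_2(z).
\]
In the second-order terms we may set $c=1$ and $z=q^2$ after differentiating. This gives
\begin{align*}
\partial_{c^2}\langle\ell^2\rangle&=-\frac{(1-q^2)L}{2q^2},\\
\partial_{c^2}^2\langle\ell^2\rangle&=\frac{1-q^2}8\Big[3+\frac1{q^2}+\frac{(3q^2-1)L}{q^4}\Big].
\end{align*}
The first-order term is $a\,\partial_{c^2}\langle\ell\rangle=-a/[2c(E+c)]$. Averaging the two conditions $2E=y_\pm+h(y_\pm)/y_\pm$ gives $E=\cosh s+\frac\alpha2(s\sinh s-\cosh s)+O(\alpha^2)$, whence
\[
c(E+c)=\frac2{1-q^2}\Big(1-\alpha+\frac{\alpha qs}2\Big)+O(\alpha^2).
\]
Collecting the terms and inverting $T/\pi$, we find
\begin{gather}
\delta(q)=\frac\alpha4(1-q^2)\Big[1+\frac\alpha4F(q)\Big]+O(\epsilon^3),\label{closed}\\
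F(q)=\frac{(1+5q^2)L}{q^4}-\frac1{q^2}-6-q^2-2qs .\nonumber
\end{gather}
The limit $F(0)=-1/2$ agrees with $\sqrt{1+\alpha/2}-1$.

{\it Anomalous instability of the monopole oscillation}.--
At first order, the anomaly amounts to replacing $\mu\propto n$ by $\mu\propto n^{1+\alpha}$. We first treat this power law and then return to Eq.~(\ref{eos}).

For the power law, the scaling solution is exact, with $u=\lambda^{-2\alpha}$. We pass to the co-moving variables ${\bm x}={\bm r}/\lambda$ and $d\tau=dt/\lambda^2$, as in studies of parametric resonance in anisotropic traps \cite{Param}. For $\rho=\lambda^2n$ and ${\bm V}=\lambda{\bm v}-\dot\lambda{\bm r}$, the continuity equation is unchanged, and
\[
\partial_\tau{\bm V}+({\bm V}\cdot\nabla){\bm V}=-u\,\nabla[\mu(\rho)+x^2/2].
\]
A small perturbation $\phi$ of $\mu(\rho)$ about the static profile obeys
\[
\partial_\tau^2\phi=u\big[(1+\alpha)(\mu_0-x^2/2)\nabla^2-{\bm x}\cdot\nabla\big]\phi .
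\]
The operator in brackets has a complete set of polynomial eigenfunctions \cite{Modes}, with $j$ radial nodes, angular momentum $\pm m$, and degree $2j+m$. Its action on the leading monomial gives the eigenvalue, so each mode amplitude obeys a Hill equation,
\begin{equation}
\begin{gathered}
\eta''+\nu^2u(\tau)\,\eta=0,\\
\nu^2=2j+m+2(1+\alpha)j(j+m).
\end{gathered}
\label{hill}
\end{equation}
Without the anomaly $u$ is constant, and no mode grows. Let $\nu_0$ be the value of $\nu$ at $\alpha=0$. It satisfies
\begin{equation}
2\nu_0^2+1=(2j+1)(2j+2m+1).
\label{factor}
\end{equation}

{\bf Theorem 2.} {\it For the power law, as $\alpha\to0^+$ at fixed $q$, the supremum of the Floquet growth rates of Eqs.~(\ref{hill}) is $\alpha\max\Gamma_{jm}+o(\alpha)$. The maximum is over the modes for which $\nu_0$ is a positive integer $k$, and
\begin{equation}
\begin{gathered}
\Gamma_{jm}=\tfrac14\,{\rm Re}\sqrt{4q^{2k}-k^2(z_{jm}-q^2)^2},\\
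z_{jm}=1-2(2j+m)/k^2 .
\end{gathered}
\label{rate}
\end{equation}
The maximum vanishes for $q\le q_c=(\sqrt{3/2}-1)^{1/2}\simeq0.474$. It is positive for $q_c<q<(1-1/\sqrt2)^{1/2}\simeq0.541$, and for all $q$ sufficiently close to $1$.}

To prove this, note that on the unperturbed orbit $1/y=|1-qe^{2i\tau}|^2/(1-q^2)$. Hence
\[
u=1+\alpha L-2\alpha\sum_{l\ge1}\frac{q^l}{l}\cos2l\tau+O(\alpha^2).
\]
We also need the period $T_\tau=\oint dt/y$ to first order. The expansion that led to Eq.~(\ref{exp}) gives $T_\tau/\pi=1/c+\alpha\,\partial_{c^2}\langle\ell/y\rangle$. Poisson's integral formula gives $\langle\ell/y\rangle=c^{-1}\ln[(E+c)/2c^2]$. Thus
\[
T_\tau/\pi=1-\alpha L/2-\alpha(1+q^2)/4+O(\alpha^2).
\]
We rescale $\tau$ so that the period is $\pi$. If $\nu_0$ is not an integer, the trace of the monodromy matrix is $2\cos\pi\nu_0+O(\alpha)$, and the mode is stable for small $\alpha$. If $\nu_0=k$, the coefficient of $\eta$ in Eq.~(\ref{hill}) becomes
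\[
k^2\Big[1+\frac\alpha2(z_{jm}-q^2)-2\alpha\sum_{l\ge1}\frac{q^l}l\cos2l\tau\Big]+O(\alpha^2).
\]
Setting $\eta=be^{ik\tau}+{\rm c.c.}$ and averaging over a period gives
\[
b'=\frac{i\alpha}4\big[k(z_{jm}-q^2)\,b-2q^k\,b^*\big],
\]
with an $O(\alpha^2)$ error in the monodromy matrix. This yields Eq.~(\ref{rate}).

To exchange the limit with the supremum, put $d\sigma=\sqrt u\,d\tau$ and $\psi=u^{1/4}\eta$. Then $\psi_{\sigma\sigma}+(\nu^2-Q)\psi=0$, where $Q=u^{-1/4}\partial_\sigma^2u^{1/4}=O(\alpha)$ is the same for all modes. The logarithmic derivative of $\psi_\sigma^2+\nu^2\psi^2$ is at most $|Q|/\nu$. Every growth rate is therefore below $C\alpha/\nu$, and only finitely many modes can exceed a given multiple of $\alpha$.

By Eq.~(\ref{factor}), the resonant modes correspond to the factorizations of $2k^2+1$. There are four cases.

(a) For $j=0$ we have $z_{jm}=-1$. Since $k(1+q^2)>2q^k$, these modes never grow.

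(b) For $j\ge1$ and $k\le3$, the only mode is the monopole $(j,m)=(1,0)$ itself. It has $k=2$ and $z_{10}=0$, and it is marginal.

(c) For $j\ge1$ and $k=4$, the factorization $33=3\times11$ gives the mode $(1,4)$, with
\begin{equation}
\Gamma_{14}=\tfrac14\,{\rm Re}\sqrt{4q^8-(1-4q^2)^2}.
\label{g14}
\end{equation}
This is positive precisely for $\sqrt{3/2}-1<q^2<1-1/\sqrt2$.

(d) For $j\ge1$ and $k\ge5$, both factors in Eq.~(\ref{factor}) are at least $3$. Their sum is then at most $3+(2k^2+1)/3$, so $z_{jm}\ge1/3-4/(3k^2)\ge0.28$. For $q\le q_c$ this gives $k(z_{jm}-q^2)>0.27$, whereas $2q^k<0.05$. These modes do not grow below $q_c$.

Finally, for integers $g\ge2$, the modes $j=3g^2+2g$, $m=3g^2-4g$ satisfy Eq.~(\ref{factor}) with $k=6g^2+g$. As $q\to1$, choose $g$ such that $k(1-q^2)\to3$. Then $k(z_{jm}-q^2)=k(1-q^2)-18g^2/k\to0$, and $\Gamma_{jm}\to e^{-3/2}/2>0$. This completes the proof.

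The dipole mode $(0,1)$ provides a check. For it, the averaged equation gives a frequency offset $\alpha(1-q^2)/4$ from half the monopole frequency. Kohn's theorem requires this offset to equal $\delta$, in agreement with Eq.~(\ref{closed}).

We now return to the equation of state (\ref{eos}). Here we use first-order averaging and do not claim a rigorous error bound. The departure from the power law is $O(\epsilon^2)$. Its time-dependent, nonscaling part is a co-moving potential $\epsilon^2\mu_0\,\ell(\tau)\,\zeta\ln\zeta$, with $\zeta=1-x^2/2\mu_0$. This drives the radial modes $(J,0)$, whose frequencies are $\nu_J=\sqrt{2J(J+1)}$. The response stays $O(\epsilon^2)$ unless $\nu_J$ is an even integer. Apart from the monopole, that happens for $J=8,49,288,\dots$, and these modes reach an amplitude $O(\epsilon)$ at $t\sim1/\epsilon$. Their energy initially grows as $\epsilon^4t^2$, which is the growth allowed by Eq.~(\ref{thm1}).

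Such a mode could change Eq.~(\ref{g14}) only by coupling $(1,4)$ to a mode $(j,4)$ of frequency $\nu_J\pm4$. The quadratic terms of the hydrodynamic equations turn polynomials of degrees $6$ and $2J$ into one of degree at most $2J+4$, so only $j\le J$ is driven. We have $\nu_0^2(j,4)=2j^2+10j+4$, and $J+3<\nu_J\le3J/2$ for $J\ge8$. Squaring then shows that
\begin{gather*}
\nu_0(J,4)<\nu_J+4,\\
\nu_0(J-5,4)<\nu_J-4<\nu_0(J-4,4).
\end{gather*}
No driven mode is resonant, so the rate $\alpha\Gamma_{14}$ carries over to the Bose gas at first order. The absence of any other first-order instability below $q_c$ is established only for the power law.

{\it Consequences for the proposed experiment}.--
The example in Fig.~1 of Ref.~\cite{OPL}, with $45$~kHz transverse confinement, corresponds to $\epsilon\simeq0.0374$ and $q=0.486$. Equations (\ref{alpha}) and (\ref{closed}) give $\alpha\simeq0.0388$, $F\simeq-0.97$, and $\delta\simeq0.0073$. Replacing $\alpha$ by the central value $\beta\simeq0.0404$ gives $0.0076$, the value that OPL obtained by integrating their ansatz numerically.

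Through third order, the amplitude dependence contains only the parameter $\alpha$, and $\alpha$ is fixed by $\delta(0)$. Measuring $\delta$ at several amplitudes would thus test the running of the coupling without requiring $a_{2D}$ or $N$.

The value $q=0.486$ lies inside the first unstable window. Equation (\ref{g14}) gives $\Gamma_{14}\simeq0.024$, so a seed in the $(1,4)$ mode is amplified by a factor $e$ in about $340$ monopole periods. For comparison, OPL estimate about $1600$ periods for damping by vortex pairs \cite{Fedichev} at this amplitude.

Two effects lie outside Eqs.~(\ref{eos}) and (\ref{hd}). The first is quantum pressure. Theorem 1 also holds for the nonlinear Schr\"odinger equation with nonlinearity $\mu(|\Psi|^2)$: replacing $nv^2$ by $|\nabla\Psi|^2$ preserves Eq.~(\ref{virial}) and the sign of the bracket in Eq.~(\ref{split}). The edge of the cloud then contributes an amount of order $\mu_0^{-2}\ln\mu_0$ to $D(0)$ \cite{DPS}. Quantum pressure also detunes the $(1,4)$ mode. We have not computed this detuning, and it may move or close the window in clouds as small as those of Ref.~\cite{OPL}. The second effect is the third dimension, which lowers the frequency by a relative amount proportional to $\mu_0/\omega_z$, where $\omega_z$ is the transverse trap frequency \cite{Merloti}. In the example above it is comparable to our second-order correction and must be included separately.

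{\it Summary and outlook}.--
Within zero-temperature hydrodynamics, we have obtained the anomalous monopole shift of the two-dimensional Bose gas through third order and at any amplitude, with a proven error bound. The result uses every term of the Mora-Castin equation of state, and it replaces the second-order coefficient $1/2$ of Eq.~(\ref{OPL}) by $25/96$. We have also found that the anomaly opens a parametric instability, beginning with a mode of angular momentum four near $q=0.474$. The saturation of this instability, and its fate in small or thermal clouds, remain open.

\end{document}
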